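\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Mean curvature flow of totally real submanifolds]{A short proof of convergence for the mean curvature flow of almost minimal totally real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative convergence theorem of Collins, Jacob and Lin for the mean curvature flow of totally real submanifolds in K\"ahler-Einstein manifolds. It rests on a Hodge heat equation for the sum of the Maslov form and the restricted K\"ahler form. We also show, by a compact example, that for positive Einstein constant the original statement fails without a further hypothesis, such as the vanishing of the first Betti number.
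\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

This note gives a short proof of a theorem of Collins-Jacob-Lin \cite{CJL}: a submanifold which is quantitatively close to being both minimal and Lagrangian is carried by the mean curvature flow to a minimal Lagrangian.

Throughout, $(X,\bar g,J,\bar\omega)$ is a K\"ahler manifold of complex dimension $n$ with $\overline{\rm Ric}=\lambda\bar g$, and $F_0:L\to X$ is an immersion of a closed $n$-manifold. We assume that it is \emph{totally real}, meaning that no tangent space contains a complex line. We write $A$ for the second fundamental form and $\vec H$ for the mean curvature vector, and we set $\omega=F_0^*\bar\omega$ and $H=F_0^*(i_{\vec H}\bar\omega)$. The geometry of $L$ is measured by the same data as in \cite{CJL}.
\begin{itemize}
\item[(i)] \textbf{Volume:} $V=\Vol(L)$.
\item[(ii)] \textbf{Second fundamental form:} $|A|^2\le\Lambda$.
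\item[(iii)] \textbf{Non-collapsing:} intrinsic balls of radius $r\le r_0$ have volume at least $\kappa r^n$.
\item[(iv)] \textbf{Spectrum:} $\lambda_1^1$ is the least positive eigenvalue of the Hodge Laplacian $\Box=dd^*+d^*d$ on $1$-forms.
\item[(v)] \textbf{Ambient curvature:} $|\nb^\ell\overline{Rm}|^2\le\Lambda^{2+\ell}$ for $0\le \ell\le5$ on the neighborhood $B_{\Lambda^{-1/2}R}(L)$.
\end{itemize}
The manifold $X$ may be incomplete, as long as the neighborhood in (v) has compact closure. By \emph{Calabi-Yau} we mean that $X$ has a parallel holomorphic volume form.

\begin{thm}\label{thm: main}
Assume that $[\omega]=0\in H^2(L,\R)$, and that we are in one of the following cases, which define a number $a>0$:
\begin{itemize}
\item[(A)] $\lambda<0$, and $a=-\lambda$;
\item[(B)] $X$ is Calabi-Yau, and $a=\lambda_1^1$;
\item[(C)] $\lambda$ is arbitrary, $b_1(L)=0$, and $a=\lambda_1^1-\lambda>0$.
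\end{itemize}
Put
\[
\sigma=\min\Big\{1,\ \frac a\Lambda,\ \frac{\kappa r_0^n}{V},\ \frac{\kappa}{\Lambda^{n/2}V},\ R\Big\}.
\]
There is a constant $c>0$, depending only on $n$, such that if
\[
\sup_L\big(\Lambda^{-1}|H|^2+|\omega|^2\big)\le\epsilon:=c\,\sigma^{32n+68},
\]
then the mean curvature flow of $F_0$ is defined for all $t\ge0$ and converges, exponentially fast in every $C^k$ norm, to a minimal Lagrangian immersion into $B_{\Lambda^{-1/2}R}(L)$.
\end{thm}

\begin{rk}\label{rk: compare}
We compare this with \cite[Theorem 1.2]{CJL}. All numbering refers to the arXiv version of that paper.
\begin{itemize}
\item The entries of $\sigma$ are taken from \cite[Remark 7.4]{CJL}, where the dependence of $\epsilon$ is made precise. The further dependence there on $(\lambda_1^1-\lambda)/\lambda_1^1$ is not needed. We have not optimized the exponent.
\item The values of $a$ in (A) and (B) are those of \cite[Propositions 3.1 and 5.1]{CJL}, where the case $\lambda=0$ is treated as Calabi-Yau. Remark~\ref{rk: examples} shows that the statement has to be read in this way.
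\item As printed, \cite[Theorem 1.2]{CJL} also allows $\lambda>0$ with $b_1(L)>0$. \emph{We do not prove this case, because it is false}: Proposition~\ref{prop: example} is a counterexample with $X$ compact. The proof of \cite[Proposition 5.1]{CJL} uses the inequality $\int\langle\Box H,H\rangle\ge\lambda_1^1\int|H|^2$, which can fail when $H$ has a harmonic part.
\end{itemize}
\end{rk}

Smoczyk \cite{Sm1} proved that the flow preserves Lagrangians in K\"ahler-Einstein manifolds. Li \cite{Li} proved convergence for almost minimal Lagrangians, assuming when $\lambda\geq 0$ that $H$ is exact and that the first eigenvalue on functions exceeds $\lambda$. Kunikawa-Takahashi \cite{KT} obtained a hyperk\"ahler analogue, and Lee-Tsai \cite{LT} proved that for $\lambda\le0$ a given minimal Lagrangian is stable under $C^1$-small Hamiltonian perturbations. For totally real initial data, the only earlier proof we know is that of \cite{CJL}.

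Most of the work in \cite{CJL} goes into the decay of $\int|H|^2$. It requires the evolution of the second fundamental form in a non-orthonormal normal frame, two evolution equations for $H$, an elliptic estimate for $\omega$, and a functional with two correction terms. We avoid all of these by not differentiating $H$ in time. Instead we use the Maslov form $\alpha$ of Lotay-Pacini \cite{LP}. It is the spatial part of a connection form on $L\times[0,T)$ whose curvature is given by the Einstein equation. This shows at once that the mixed degree form $u=\alpha+\omega$ satisfies
\[
\partial_tu=(\lambda-\Box)u+\text{quadratic errors},
\]
and one integration by parts gives exponential decay. For Lagrangians, this equation is Smoczyk's evolution equation for $H$. The passage from $L^2$ decay to convergence follows the continuity scheme of \cite{Li, CJL}, which we shorten by using Landau's inequality and a single small parameter. The only results about the flow that we quote are the standard ones in Proposition~\ref{prop: standard}.

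Section~\ref{sec: background} sets up the Maslov form and two interpolation inequalities. The equation for $u$ is derived in Section~\ref{sec: MCF}. Section~\ref{sec: control} draws the consequences of the continuity hypothesis, Section~\ref{sec: decay} proves the decay of $u$, and Section~\ref{sec: convergence} completes the proof. Section~\ref{sec: examples} contains the counterexamples and is not needed for Theorem~\ref{thm: main}.

\section{Background}\label{sec: background}

The letter $C$ denotes constants depending only on $n$, and $|S|_\infty=\sup_L|S|$. Let $F:L\times[0,T)\to X$ be a smooth family of immersions. All quantities on $L$ are those induced at time $t$, and $\nabla$ denotes both the Levi-Civita and the normal connection. The identities \eqref{eq: nablaomega}--\eqref{eq: H} below are known \cite{Sm1, LP}, but we include their proofs.

\subsection{Extrinsic curvature terms}
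In coordinates on $L$ write $F_i=\partial_iF$, so that $g_{ij}=\langle F_i,F_j\rangle$ and $\omega_{ij}=\langle JF_i,F_j\rangle$. Put
\[
h_{kij}=-\langle A_{ij},JF_k\rangle,\qquad\text{so that}\qquad H_k=-\langle\vec H,JF_k\rangle=g^{ij}h_{kij}.
\]
Since $J$ is parallel, we have $|h|\le C|A|$, $|\nabla h|\le C(|\nabla A|+|A|^2)$, $|\nabla H|\le C(|\nabla\vec H|+|A||\vec H|)$, and
\begin{equation}\label{eq: nablaomega}
\nabla_k\omega_{ij}=\langle JA_{ki},F_j\rangle+\langle JF_i,A_{kj}\rangle=h_{jki}-h_{ikj}.
\end{equation}

From now on assume that $|\omega|\le\frac12$. The normal vectors $N_i=(JF_i)^\perp=JF_i-\omega_i{}^kF_k$ have Gram matrix $\eta_{ij}=g_{ij}-\omega_i{}^k\omega_{jk}$, which lies between $\frac34g$ and $g$. Hence they form a basis of the normal space, the immersion is totally real, and $|H|\le|\vec H|\le2|H|$. Let $\eta^{jk}$ be the inverse matrix and put $E^{jk}=\eta^{jk}-g^{jk}$. This tensor is a smooth function of $\omega$ vanishing to second order at $\omega=0$, so
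\begin{equation}\label{eq: E}
|E|\le C|\omega|^2,\qquad|\nabla E|\le C|\omega||\nabla\omega|.
\end{equation}

\subsection{The Maslov form on space-time}
The vectors $F_1,\dots,F_n$ form a complex frame of $F^*TX$. Write $\nb F_j=\Theta_j^kF_k$, where the $\Theta_j^k$ are complex $1$-forms on an open subset of $L\times[0,T)$ and $\sqrt{-1}$ acts as $J$. Taking normal components gives $(\nb F_j)^\perp=(\operatorname{Im}\Theta_j^k)N_k$. Therefore
\[
\xi:=-\operatorname{Im}\tr\Theta=-\eta^{jk}\big\langle(\nb F_j)^\perp,JF_k\big\rangle .
\]
The right side does not depend on the coordinates, so $\xi$ is a global $1$-form on $L\times[0,T)$. Now $\tr\Theta$ is a connection form for $F^*K_X^{-1}$, and the curvature of $K_X^{-1}$ is $-\sqrt{-1}$ times the Ricci form. Thus
\begin{equation}\label{eq: dxi}
d\xi=\lambda F^*\bar\omega\qquad\text{on }L\times[0,T).
\end{equation}
The restriction $\alpha$ of $\xi$ to a time slice is the \emph{Maslov form}. Its components are $\alpha_j=\eta^{ik}h_{ijk}$. Tracing \eqref{eq: nablaomega} gives $(d^*\omega)_j=g^{ik}h_{ijk}-H_j$, that is,
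\begin{equation}\label{eq: H}
H=\alpha-d^*\omega+q,\qquad q_j:=-E^{ik}h_{ijk}.
\end{equation}

\subsection{Interpolation}
The first inequality below is Landau's, and the second is a form of \cite[Lemma 3.5]{Li}.

\begin{lem}\label{lem: interp}
Let $S$ be a section of a Euclidean vector bundle with a metric connection over a closed Riemannian $n$-manifold $L$. Then
\begin{equation}\label{eq: landau}
|\nabla S|_\infty^2\le C|S|_\infty|\nabla^2S|_\infty .
\end{equation}
If $|S|+|\nabla S|\le K$, and all balls of radius $r\le1$ have volume at least $\nu r^n$, then
\begin{equation}\label{eq: L2toC0}
\nu\,|S|_\infty^{n+2}\le CK^n\int_L|S|^2 .
\end{equation}
\end{lem}

\begin{proof}
Trivialize the bundle by parallel transport along the geodesic with unit initial velocity $v$. Taylor's formula gives $|\nabla_vS|\le\frac2s|S|_\infty+\frac s2|\nabla^2S|_\infty$ for every $s>0$, and optimizing in $s$ gives \eqref{eq: landau}. For \eqref{eq: L2toC0}, integrate over the ball of radius $|S|_\infty/(2K)$ about a maximum point of $|S|$, on which $|S|\ge\frac12|S|_\infty$.
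\end{proof}

\section{Mean curvature flow}\label{sec: MCF}

Now let $F$ solve $\partial_tF=\vec H$. This equation has a unique smooth solution for a short time, and the volume does not increase along it. We use the following standard facts, which hold in any codimension and involve no K\"ahler geometry. See \cite[Section 3]{Sm2} for the evolution equations and the extension criterion, and \cite[Theorem 3.2]{CY} for the derivative estimates. The latter come from the maximum principle on $L$, so they use the ambient curvature only along the flow.

\begin{prop}\label{prop: standard}
Suppose that $|A|\le2$ on $[0,T)$, and that the flow stays in a compact set on which $|\nb^\ell\overline{Rm}|\le1$ for $\ell\le5$. Then
\begin{gather}
|\partial_tg|\le C|\vec H|,\qquad\partial_t|A|^2\le C\big(|\nabla^2\vec H|+|\vec H|\big),\label{eq: ode}\\
(\partial_t-\Delta)|A|^2\le C,\qquad(\partial_t-\Delta)|\vec H|^2\le C|\vec H|^2,\label{eq: pde}\\
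|\nabla^kA|\le C\min\{t,1\}^{-k/2}\qquad(k=1,2,3).\label{eq: smoothing}
\end{gather}
Moreover, every $|\nabla^kA|$ is bounded on $[0,T)$, by a constant which may depend on $k$, $F_0$ and the compact set. If $T<\infty$, the flow extends smoothly beyond $T$.
\end{prop}

The next proposition is the main point of the proof. Forms of different degrees are declared to be orthogonal.

\begin{prop}\label{prop: evolution}
As long as $|\omega|\le\frac12$, the form $u=\alpha+\omega$ satisfies
\begin{equation}\label{eq: heat}
\partial_tu=(\lambda-\Box)u+\lambda q+dw,
\end{equation}
where $w$ is the sum of a function and a $1$-form, and
\begin{equation}\label{eq: errors}
|q|+|w|\le C\big(|A|+|A|^2+|\nabla A|\big)\big(|\omega|+|\nabla\omega|\big)|\omega| .
\end{equation}
\end{prop}

\begin{proof}
Since $\nb_tF_j=\nb_j\vec H$, on $L\times[0,T)$ we have
\[
F^*\bar\omega=\omega+dt\wedge H,\qquad\xi=\alpha+f\,dt,\qquad f=-\eta^{jk}\langle\nabla_j\vec H,JF_k\rangle .
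\]
Separate the equations $dF^*\bar\omega=0$ and \eqref{eq: dxi} into their space and time components. With $d$ now denoting the differential on $L$, we get $d\omega=0$ and
\begin{equation}\label{eq: structure}
\partial_t\omega=dH,\qquad d\alpha=\lambda\omega,\qquad\partial_t\alpha=\lambda H+df .
\end{equation}

To identify $f$, take the divergence of $H_k=-\langle\vec H,JF_k\rangle$:
\[
d^*H=g^{jk}\langle\nb_j\vec H,JF_k\rangle+\langle\vec H,J\vec H\rangle=g^{jk}\langle\nabla_j\vec H,JF_k\rangle .
\]
Here the tangential part of $\nb_j\vec H$ contributes $-\langle\vec H,A^{kl}\rangle\omega_{kl}$, which vanishes because $A$ is symmetric. Hence $f=-d^*H+p$, where $p=-E^{jk}\langle\nabla_j\vec H,JF_k\rangle$.

Now substitute \eqref{eq: H} into \eqref{eq: structure}, and use $\lambda d^*\omega=d^*d\alpha$ and $d^*d^*\omega=0$:
\begin{align*}
\partial_t\omega&=\lambda\omega-dd^*\omega+dq,\\
\partial_t\alpha&=\lambda\alpha-d^*d\alpha+\lambda q-dd^*\alpha+d(p-d^*q).
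\end{align*}
The sum of these equations is \eqref{eq: heat} with $w=q+p-d^*q$. The bound \eqref{eq: errors} follows from \eqref{eq: E} and the bounds for $h$ and $\nabla h$.
\end{proof}

\section{Control of geometric quantities}\label{sec: control}

In Sections~\ref{sec: control}--\ref{sec: convergence} we assume the hypotheses of Theorem~\ref{thm: main}. They are scale invariant, so we take $\Lambda=1$. Then $|\lambda|\le C$, and balls of radius $r\le1$ in $(L,g_0)$ have volume at least $\kappa\min\{r,r_0\}^n\ge\sigma Vr^n$. Put
\[
m(t)=|\vec H|_\infty+|\omega|_\infty,\qquad(\beta,\gamma)=\frac1V\int_L\langle\beta,\gamma\rangle\,{\rm vol}_{g_t},\qquad\|\beta\|^2=(\beta,\beta).
\]
Let $\delta=c_1\sigma^2$. The constant $c_1=c_1(n)\le\frac12$ is fixed in this section and the next, and the constant $c$ of the theorem is chosen afterwards. The constants $C$ depend on neither.

\begin{defn}
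The flow is \emph{controlled} on $[0,T)$ if it exists there and
\[
|A|\le2,\qquad m\le\delta,\qquad\int_0^Tm\,dt\le\delta .
\]
\end{defn}

A controlled flow stays within distance $\delta\le R/2$ of $F_0(L)$, and it has $|\omega|\le\frac12$. So both propositions of Section~\ref{sec: MCF} apply. By \eqref{eq: ode},
\begin{equation}\label{eq: metrics}
e^{-C\delta}g_0\le g_t\le e^{C\delta}g_0 .
\end{equation}
In particular, $g_t$-balls of radius $r\le1$ have volume at least $\sigma Vr^n/C$. By \eqref{eq: pde} and the maximum principle, there is a time $\tau=\tau(n)\in(0,1]$ such that $|A|^2\le2$ for $t\le\tau$.

\begin{lem}\label{lem: control}
If the flow is controlled on $[0,T)$ and $c_1$ is small, then for $\tau\le t<T$,
\begin{gather}
|u|_\infty+|\nabla\omega|_\infty\le Cm^{1/2},\qquad|\nabla^2\vec H|_\infty\le Cm^{1/4},\label{eq: upper}\\
m^{2n+4}\le C\sigma^{-1}\|u\|^2,\label{eq: lower}\\
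(\Box u,u)\ge(1-C\delta)(\lambda+\sigma)\|u\|^2 .\label{eq: gap}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq: smoothing}, $A$ and its first three derivatives are bounded by $C$. By \eqref{eq: nablaomega} and \eqref{eq: E}, so are $u$, $\nabla u$ and $\nabla^2\omega$. Thus \eqref{eq: landau} gives $|\nabla\omega|\le C|\omega|_\infty^{1/2}$. Inserting this in \eqref{eq: H} gives both $|u|_\infty\le Cm^{1/2}$ and $m\le C|u|_\infty^{1/2}$. Applying \eqref{eq: landau} to $\vec H$ and then to $\nabla\vec H$ completes the proof of \eqref{eq: upper}. Applying \eqref{eq: L2toC0} to $u$ gives $|u|_\infty^{n+2}\le C\sigma^{-1}\|u\|^2$, and hence \eqref{eq: lower}.

In case (A) we have $\lambda+\sigma\le0$, so \eqref{eq: gap} is trivial. In cases (B) and (C) we have $\lambda_1^1(g_0)\ge\lambda+\sigma$. As in \cite{Do}, the Hodge decomposition gives
\[
\lambda_1^1(g)=\inf_\beta\frac{\|d\beta\|^2}{\inf_{d\gamma=0}\|\beta-\gamma\|^2},
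\]
where $\beta$ runs over the non-closed forms of degree $0$ or $1$. No derivative of $g$ occurs here, so \eqref{eq: metrics} implies $\lambda_1^1(g_t)\ge(1-C\delta)\lambda_1^1(g_0)$. It remains to show that $(\Box u,u)\ge\lambda_1^1(g_t)\|u\|^2$.

The form $\omega$ stays exact, by \eqref{eq: structure}, and $\Box$ has the same spectrum on exact $2$-forms as on coexact $1$-forms. This gives the inequality for $\omega$. For $\alpha$ we need orthogonality to the harmonic $1$-forms. In case (C) there are none. In case (B) we show that $\alpha$ is exact.

Let $\Omega$ be the parallel volume form. The local function $z=\Omega(F_1,\dots,F_n)$ does not vanish, and $dz=z\tr\Theta$. A change of coordinates multiplies $z$ by a real factor. So $\theta=\arg z$ is a well defined map $L\to\R/\pi\Z$, and $d\theta=-\alpha$. Along a minimizing geodesic of length $D$ we can center at least $D/2$ disjoint unit balls, each of volume at least $\sigma V/C$. Hence every component of $L$ has diameter at most $C/\sigma$. By \eqref{eq: upper}, on each component $\theta$ stays within $C\delta^{1/2}/\sigma=Cc_1^{1/2}<\pi/2$ of a fixed value. Therefore $\theta$ lifts to $\R$, and $\alpha$ is exact.
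\end{proof}

\section{Exponential decay}\label{sec: decay}

\begin{prop}\label{prop: decay}
If the flow is controlled on $[0,T)$ and $c_1$ is small, then
\[
\|u(t)\|^2\le e^{-\sigma(t-\tau)}\|u(\tau)\|^2\qquad\text{for }\tau\le t<T .
\]
\end{prop}

\begin{proof}
By \eqref{eq: errors}, \eqref{eq: smoothing} and \eqref{eq: upper} we have $|q|+|w|\le C\delta^{1/2}|u|$ pointwise. We also have $|\partial_tg|\le C\delta$ and $\|d^*u\|^2\le(\Box u,u)$. Pair \eqref{eq: heat} with $u$ and integrate by parts:
\begin{align*}
\frac12\frac d{dt}\|u\|^2&\le\lambda\|u\|^2-(\Box u,u)+\lambda(q,u)+(w,d^*u)+C\delta\|u\|^2\\
&\le(\lambda+C\delta^{1/2})\|u\|^2-(1-C\delta^{1/2})(\Box u,u)\\
&\le(-\sigma+C\delta^{1/2})\|u\|^2 .
\end{align*}
The last step uses \eqref{eq: gap} and $|\lambda+\sigma|\le C$. Since $\delta^{1/2}=c_1^{1/2}\sigma$, the last line is at most $-\frac\sigma2\|u\|^2$ when $c_1$ is small.
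\end{proof}

\section{Convergence}\label{sec: convergence}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $[0,T)$ be the largest interval on which the flow is controlled. At $t=0$ we have $|A|\le1$ and $m\le3\epsilon^{1/2}<\delta$ if $c$ is small, so $T>0$.

First let $t\le\tau$ and $t<T$. By \eqref{eq: pde} and the maximum principle, $|\vec H|\le C\epsilon^{1/2}$. Then \eqref{eq: landau} and \eqref{eq: smoothing} give $|\nabla\vec H|\le C\epsilon^{1/4}t^{-1/2}$, and so $|\partial_t\omega|=|dH|\le C\epsilon^{1/4}t^{-1/2}$. Integrating in time and using \eqref{eq: metrics}, we obtain
\begin{equation}\label{eq: early}
m(t)\le C\epsilon^{1/4}\qquad\text{for }t\le\tau .
\end{equation}

If $T>\tau$, then \eqref{eq: upper} and \eqref{eq: early} give $\|u(\tau)\|^2\le C\epsilon^{1/4}$. By \eqref{eq: lower} and Proposition~\ref{prop: decay}, for $\tau\le t<T$ we have
\[
m(t)^{2n+4}\le C\sigma^{-1}\epsilon^{1/4}e^{-\sigma(t-\tau)}=Cc^{1/4}\sigma^{4(2n+4)}e^{-\sigma(t-\tau)} .
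\]
Together with \eqref{eq: early}, this shows that on all of $[0,T)$,
\begin{equation}\label{eq: final}
m(t)\le c_2\,\sigma^4e^{-\sigma t/(2n+4)},\qquad c_2:=Cc^{1/(8n+16)} .
\end{equation}

Choose $c=c(n)$ so small that \eqref{eq: final} implies $m\le\delta/2$ and $\int_0^Tm\,dt\le\delta/2$. We know that $|A|^2\le2$ for $t\le\tau$. For later times, \eqref{eq: ode}, \eqref{eq: upper} and \eqref{eq: final} give
\[
|A|^2\le2+C\int_\tau^Tm^{1/4}\,dt\le2+Cc_2^{1/4}\le3,
\]
after decreasing $c$. So all three inequalities in the definition of control hold with a definite margin. If $T$ were finite, the flow would extend by Proposition~\ref{prop: standard} and stay controlled beyond $T$. Hence $T=\infty$.

All derivatives of $A$ are now bounded on $[0,\infty)$. By \eqref{eq: final} and repeated use of \eqref{eq: landau}, every $\nabla^k\vec H$ decays exponentially. The same then holds for all derivatives of $\partial_tg=-2\langle\vec H,A\rangle$. Integrating in time, we see that $g_t$, and then $F(\cdot,t)$, converge exponentially in every $C^k$ norm. The limit is an immersion by \eqref{eq: metrics}, and it lies within distance $R/2$ of $F_0(L)$. It is minimal and Lagrangian because $m(t)\to0$.
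\end{proof}

\begin{rk}
The cases (A)--(C) were used only to prove \eqref{eq: gap}, so the argument has two immediate variants.
\begin{itemize}
\item If only a power $K_X^\ell$ has a non-zero parallel section, then $\theta$ takes values in $\R/\frac\pi\ell\Z$, and case (B) holds with $\sigma/\ell$ in place of $\sigma$.
\item If $F_0$ is Lagrangian and $H$ is exact, then $\omega\equiv0$ by \cite{Sm1}, and $\alpha=H$ stays exact by \eqref{eq: structure}. So in this setting, which is that of \cite{Li}, case (C) holds without the assumption $b_1(L)=0$.
\end{itemize}
\end{rk}

\section{The role of harmonic $1$-forms}\label{sec: examples}

Along a Lagrangian flow, \eqref{eq: structure} gives $[H(t)]=e^{\lambda t}[H(0)]$. This is a well known obstruction to convergence; see for example the introduction of \cite{FKW}. To contradict the printed statement of \cite[Theorem 1.2]{CJL}, we need an example in which this obstruction is present although $\lambda_1^1>\lambda>0$. We use torus orbits, whose minimality and mean curvature flow were studied in \cite{Go, Pa}.

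\begin{prop}\label{prop: example}
Let $X$ be the blow-up of $\mathbb{CP}^2$ at three non-collinear points, with a torus invariant K\"ahler-Einstein metric \cite{Siu, WZ} normalized by $\lambda=1$. There are Lagrangian tori $L_j$, converging smoothly to a minimal Lagrangian torus $L_*$ with $\lambda_1^1(L_*)>1$, such that for no $j$ does the mean curvature flow of $L_j$ converge to a minimal submanifold.
\end{prop}

For large $j$, these tori satisfy (i)--(v) with uniform constants, and $\lambda_1^1-\lambda$ is bounded below by a positive constant. They have $\omega=0$ and $\sup|H|\to0$.

\begin{proof}
The torus $\mathbb T=\R^2/2\pi\Z^2$ acts on $X$, and the fan has rays $\pm v_1,\pm v_2,\pm v_3$, where $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(1,1)$. The free orbits form a connected family of flat Lagrangian tori. An orbit of maximal volume is minimal, since its mean curvature vector is invariant. Not all free orbits are minimal, since their volume tends to zero near the toric divisors. So some minimal free orbit $L_*$ is a limit of non-minimal orbits $L_j$.

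By uniqueness, the flow of $L_j$ consists of orbits. Thus $\alpha=H$, the function $f$ is constant on $L$, and \eqref{eq: structure} gives $H(t)=e^tH(0)\ne0$ as forms on $\mathbb T$. The induced metrics on $\mathbb T$ are bounded above, because $X$ is compact. So either the flow exists only for a finite time, or $|H|\to\infty$.

To estimate $\lambda_1^1$, we first show that the Killing field $Y$ generated by any $v_i$ satisfies $|Y|\le1$. Write $Y=J\nabla\phi$ on $X$. The Hessian of $\phi$ commutes with $J$, and after adding a constant we have $\Delta\phi=-2\phi$ \cite{Ma}. At a fixed point of $\mathbb T$ this gives $|\phi|=|w_1+w_2|$, where $w_1,w_2$ are the weights of $Y$ there. These weights are the coordinates of $v_i$ in the basis spanning the corresponding cone of the fan, so they are $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The extrema of $\phi$ are attained at fixed points, and therefore $|\phi|\le1$ on $X$.

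We now use a gradient estimate of Li-Yau type \cite{LY}. For $b>1$ let $P=|\nabla\phi|^2+b\phi^2$. Bochner's formula gives
\[
\tfrac12\Delta P=|\nabla^2\phi|^2+(b-1)|\nabla\phi|^2-2b\phi^2 .
\]
Suppose that $\nabla\phi\ne0$ at a maximum point of $P$. There $\nabla\phi$, and hence also $J\nabla\phi$, is an eigenvector of $\nabla^2\phi$ with eigenvalue $-b\phi$. So $|\nabla^2\phi|^2\ge2b^2\phi^2$ and $\Delta P>0$, which is impossible. Hence $P\le b$, and letting $b\to1$ gives $|Y|\le1$.

The positive eigenvalues of $\Box$ on $1$-forms on the flat torus $L_*$ are the numbers $|k|^2$, where $k\ne0$ is an integral covector and the norm is that of the induced metric. We have just shown that $|v_i|\le1$ in this metric. Any two of the $v_i$ are linearly independent, so at least two of the integers $k(v_i)$ are non-zero. If $|k|\le1$, then
\[
1\le|k(v_i)|\le|k||v_i|\le1
\]
for these two indices. Equality in Cauchy-Schwarz makes both vectors parallel to the dual of $k$, a contradiction. Thus $\lambda_1^1(L_*)>1$.
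\end{proof}

\begin{rk}\label{rk: examples}
Two examples with $n=1$ explain the form of (A) and (B). In both, $s\in\R/\Z$, $\Lambda=R=1$ and $\mu\to0$. The data (i)--(v) stay uniformly controlled, $\lambda_1^1\to4\pi^2$, and $|H|\to0$.
\begin{itemize}
\item On the hyperbolic cylinder $dr^2+\cosh^2(\mu r)\,ds^2$, the circle $L=\{r=2\}$ flows to $\{r=0\}$, which lies outside $B_1(L)$. So in (A) one cannot replace $-\lambda$ by $\lambda_1^1-\lambda$.
\item On the incomplete flat cone $dr^2+\mu^2r^2ds^2$, the circle $\{r=1/\mu\}$ collapses in finite time. So under the local hypothesis (v), one cannot weaken (B) to $\lambda=0$.
\end{itemize}
\end{rk}

\end{document}
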